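# Optimal Exponents for Estimating the Social Cost of Random Serial Dictatorship

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis and Homrighausen showed that $O(n^3\varepsilon^{-2}\log\frac1\delta)$ runs of serial dictatorship suffice to estimate the expected metric cost of random serial dictatorship. We reduce this to $O(n\varepsilon^{-2}\log\frac1\delta)$ by importance sampling. We prove that the exponent $1$ is optimal among adaptive estimators that observe costs. For uniformly sampled orderings we determine the optimal exponent exactly: it is $2.988\ldots$. For expected social welfare, we reduce the number of runs from $O(n\varepsilon^{-2}\log\frac1\delta)$ to $O(\varepsilon^{-2}\log\frac1\delta)$.

## 1. Introduction

There are $n$ agents and $n$ items in a metric space, and several may share a location. Each agent ranks the items by distance, with ties broken in a fixed way. In a *run* of serial dictatorship, the agents act one at a time, each taking her favourite available item. An agent who has not yet acted is *waiting*. Her *current cost* is her distance to the nearest available item.

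Let $X(\pi)$ be the total distance paid under the ordering $\pi$, and let $\mathrm{OPT}$ be the minimum cost of a perfect matching. Random serial dictatorship (RSD) chooses $\pi$ uniformly. We want to estimate $\mu=\mathbb E X$. For $\varepsilon,\delta\in(0,1)$, an *$(\varepsilon,\delta)$-estimate* is a random number that lies within $\varepsilon\mu$ of $\mu$ with probability at least $1-\delta$.

In the *value setting*, agents instead have arbitrary nonnegative values for the items and rank them by value. The quantity to estimate is then the expected total value, or social welfare.

### Previous results

Caragiannis and Homrighausen [1] showed that both expectations are #P-hard to compute. They proved the following estimation bounds, which to my knowledge are the best known.

- **Cost.** They proved $\mathbb E X^2\le n^3\,\mathrm{OPT}^2$. Hence a median of means of $O(n^3\varepsilon^{-2}\log\frac1\delta)$ uniform runs gives an $(\varepsilon,\delta)$-estimate. They suggested improving this through better moment bounds in terms of $n$ and $\mathrm{OPT}$.
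- **Welfare.** Averaging the welfare of $O(n\varepsilon^{-2}\log\frac1\delta)$ uniform runs suffices, and this is tight for that estimator.

For the mean itself, $\mu\le n\,\mathrm{OPT}$ [2, 3]. Charikar, Haqi, Hastings, Huang and Ramakrishnan [4] recently gave instances with $\mu=\Omega(n/\sqrt{\log n})\,\mathrm{OPT}$.

### New results

We consider two classes of estimators. Both know $n$ and learn about the instance only through runs.

- An **adaptive estimator** sees the current costs of all waiting agents before each step, and chooses who acts next. It does not see the names of items.
- A **uniform estimator** receives independent uniform orderings with their full transcripts. These list, at every step, each waiting agent's favourite available item and its cost (or value).

The algorithms of [1] belong to both classes.

**Theorem 1.** An adaptive estimator computes an $(\varepsilon,\delta)$-estimate of $\mu$ using
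$$\Big\lceil \frac{6n}{\varepsilon^2}\ln\frac4\delta\Big\rceil+\Big\lceil\log_2\frac2\delta\Big\rceil$$
runs.

After sorting the preference lists, one pointer per agent maintains all current costs in $O(n^2)$ operations per run. This is also the worst-case cost of an ordinary run. So the number of arithmetic operations falls from $O(n^5\varepsilon^{-2}\log\frac1\delta)$ to $O(n^3\varepsilon^{-2}\log\frac1\delta)$.

Let $\lambda_*=4.311\ldots$ be the root greater than $2$ of $\lambda\ln(2e/\lambda)=1$. This is also the height constant of random binary search trees [5]. Put
$$\alpha=\lambda_*\ln2=2.988\ldots$$

**Theorem 2.** Every instance satisfies
$$\mathbb E X^p\le (n+1)^{2^p-1}\,\mathrm{OPT}^p\quad\text{for all real }p\ge1,
\qquad\text{and}\qquad
\mathbb E X^2\le (n+1)^{\alpha}\mu^2 .$$
Consequently, the algorithm of [1] needs only $O(n^\alpha\varepsilon^{-2}\log\frac1\delta)$ runs.

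All these exponents are optimal.

**Theorem 3.** Fix $K\ge1$. Call an estimator *accurate* if, on every $n$-agent metric instance, its output lies in $[\mu/K,K\mu]$ with probability at least $2/3$. For each fixed choice of the parameters below, the following hold for all sufficiently large $n$.

- **(a)** If $\beta<1$, every accurate adaptive estimator needs more than $n^\beta$ runs.
- **(b)** If $\beta<\alpha$, every accurate uniform estimator needs more than $n^\beta$ runs.
- **(c)** If $p\ge1$ and $\beta<2^p-1$, some instance has $\mathbb E X^p>n^\beta\,\mathrm{OPT}^p$.

Part (c) with $p=2$ shows that the exponent $3$ in the moment bound of [1] cannot be lowered. (For $p=1$, the result of [4] is sharper.) Part (b) shows that Theorem 1 saves a factor of almost $n^2$ over every uniform estimator.

**Theorem 4.** In the value setting, a uniform estimator computes an $(\varepsilon,\delta)$-estimate of the expected social welfare using $\lceil12\varepsilon^{-2}\rceil\lceil8\ln\frac1\delta\rceil$ runs, for every $n$.

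We use the standard median-of-means bound. If $V\ge0$ and $\operatorname{Var}V\le C(\mathbb EV)^2$, then the median of $\lceil 8\ln\frac1\delta\rceil$ averages, each of $\lceil4C\varepsilon^{-2}\rceil$ independent copies of $V$, is an $(\varepsilon,\delta)$-estimate of $\mathbb EV$. This follows from the inequalities of Chebyshev and Hoeffding.

## 2. A linear number of runs

Let $X_t$ be the cost paid in the first $t$ steps. Let $c_i(t)$ be the current cost of a waiting agent $i$ after those steps. The next lemma is the rematching argument of [2].

**Lemma 5.** For every ordering and every $t$,
$$\sum_{i\text{ waiting}}c_i(t)\le \mathrm{OPT}+X_t .$$

*Proof.* Let $O_t$ be the minimum cost of matching the waiting agents to the available items. The left side is at most $O_t$.

Suppose agent $i$ now takes item $x$ at cost $c$. If an optimal matching pairs $i$ with $x$, delete that pair. Otherwise it contains pairs $(i,y)$ and $(j,x)$, which we replace by $(j,y)$. Since
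$$\operatorname{dist}(j,y)\le \operatorname{dist}(j,x)+c+\operatorname{dist}(i,y),$$
we get $O_{t+1}\le O_t+c$ in both cases. Hence $O_t\le\mathrm{OPT}+X_t$. ∎

In particular, $\mathrm{OPT}=0$ implies $X\equiv0$.

Our estimator uses sequential importance sampling, in the style of Knuth's tree estimator [6]. Given a number $B>0$, a **tilted run** starts with $Z=Y=B$ and repeats the following for $m=n,n-1,\dots,1$.

1. Let $c_i$ be the current costs of the $m$ waiting agents, and let $\bar c$ be their average.
2. Choose agent $i$ with probability $\dfrac{Z+c_i}{m(Z+\bar c)}$ and let her act.
3. Set $Y\leftarrow Y(1+\bar c/Z)$, and then $Z\leftarrow Z+c_i$.

The run outputs $Y-B$.

**Lemma 6.** The output has expectation $\mu$. If $B\ge\mathrm{OPT}$, it always lies in $[0,nB]$.

*Proof.* After $t$ steps, $Z$ equals $Z_t=B+X_t$. Let $\bar c_t$ be the average current cost at that time. The probability $Q(\pi)$ of producing an ordering $\pi$, and the resulting value of $Y$, are
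$$Q(\pi)=\frac1{n!}\prod_{t=0}^{n-1}\frac{Z_{t+1}}{Z_t+\bar c_t},
\qquad
Y(\pi)=B\prod_{t=0}^{n-1}\frac{Z_t+\bar c_t}{Z_t}.$$
Their product telescopes to $(B+X(\pi))/n!$. Summing over $\pi$ gives $\mathbb E_QY=B+\mu$.

If $B\ge\mathrm{OPT}$, Lemma 5 gives $\bar c_t\le Z_t/(n-t)$. Therefore
$$B\le Y\le B\prod_{m=1}^n\Big(1+\frac1m\Big)=(n+1)B.\qquad∎$$

**Proof of Theorem 1.** Perform $\lceil\log_2(2/\delta)\rceil$ uniform runs, and let $B$ be the smallest total cost seen. Always $B\ge\mathrm{OPT}$. By Markov's inequality, $B\le2\mu$ with probability at least $1-\delta/2$.

If $B=0$, then $\mu=0$ and we output $0$. Otherwise, output the average of $k=\lceil6n\varepsilon^{-2}\ln(4/\delta)\rceil$ tilted runs.

Condition on a value $B\in(0,2\mu]$. The outputs of the tilted runs are independent, lie in $[0,nB]$, and have mean $\mu$. By the multiplicative Chernoff bound, their average differs from $\mu$ by more than $\varepsilon\mu$ with probability at most
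$$2\exp\Big(-\frac{k\varepsilon^2\mu}{3nB}\Big)\le2\exp\Big(-\frac{k\varepsilon^2}{6n}\Big)\le\frac\delta2.\qquad∎$$

## 3. Uniform orderings: proof of Theorem 2

Assume $\mathrm{OPT}>0$, and put $Z_t=\mathrm{OPT}+X_t$ and $\kappa=2^p-1\ge1$. Condition on the first $t$ steps of a uniform run, and let $m=n-t$.

By Lemma 5, the numbers $y_i=c_i(t)/Z_t$ sum to at most $1$. Convexity gives $(1+y)^p\le1+\kappa y$ on $[0,1]$. So the conditional expectation of $(Z_{t+1}/Z_t)^p$ is
$$\frac1m\sum_i(1+y_i)^p\le1+\frac\kappa m\le\Big(1+\frac1m\Big)^\kappa .$$
Iterating gives $\mathbb EX^p\le\mathbb EZ_n^p\le(n+1)^\kappa\,\mathrm{OPT}^p$.

Now take $p=\log_2\lambda_*>2$. Hölder's inequality and $\mathrm{OPT}\le\mu$ give
$$\mathbb EX^2\le(\mathbb EX)^{\frac{p-2}{p-1}}(\mathbb EX^p)^{\frac1{p-1}}\le(n+1)^{\frac{\lambda_*-1}{p-1}}\mu^2 .$$
The equation defining $\lambda_*$ says that $\lambda_*-1=\lambda_*\ln(\lambda_*/2)=(p-1)\alpha$. This proves the second inequality. The bound on the number of runs follows by median of means. ∎

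## 4. Lower bounds: proof of Theorem 3

We build a cascade in which a displaced agent takes another agent's item and displaces her in turn. Cascades through groups of co-located agents appear in [2, 3], and a branching cascade on a grid appears in [4].

Here we need a single displacement that nearly doubles in length at almost every step, even when it makes unusually many steps. A tree of large degree achieves this but uses too many agents. We therefore use trees of constant depth and merge the leaves of each tree into one hub. A merge loses only a constant factor in length and in probability. Finally, a small "lock" makes the whole cascade rare.

### 4.1 The instances

Fix a real $\lambda\ge2$ and an integer $d\ge3$. Define the constants
$$R=\lceil2e^{d/\lambda}\rceil,\quad b=d^2R,\quad \gamma=2-\frac1d,\quad \sigma=1+\frac1{2d},\quad \Gamma=\frac{\gamma^d}2 .$$
Then $1<\sigma<3/2$, $\sigma\gamma<2$ and $2^{d-2}\le\Gamma\le2^d$. The remaining parameters are integers $J\ge1$ and $g\ge2$. The metric is the shortest-path metric of the following graph.

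**Sites.** For $0\le j<J$, *block $j$* is a complete $b$-ary tree of depth $d$. Its root is the *hub* $H_j$. There is also a final hub $H_J$. All these vertices are called *sites*.

- The *successors* of an internal tree vertex are its children. The only successor of a leaf of block $j$ is $H_{j+1}$. The words *parent* and *ancestor* always refer to a site's own block.
- Hub $H_j$ holds $dJ^2R^j$ agents. Every other site of block $j$ holds $J^2R^j$ agents. Each site holds as many items as agents.
- A site $v$ at depth $i$ of block $j$ has radius $r(v)=\Gamma^j\gamma^i$, and $r(H_J)=\Gamma^J$. Thus a leaf of block $j$ has radius $2r(H_{j+1})$.

Join each site $v$ to its successors by edges of length $r(v)$. Add a vertex holding one item $z$, and join each site $v$ to it by an edge of length $\sigma r(v)$.

**Lock.** Add agents $a_1,\dots,a_g$ and items $x_1,\dots,x_{g-1}$, each at a new vertex. Add the path
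$$a_1,\;x_1,\;a_2,\;x_2,\;\dots,\;x_{g-1},\;a_g,\;H_0,$$
and join every $a_i$ to $z$. All these edges have length $2$.

**Padding.** To reach exactly $n$ agents, put equally many extra agents and items at a new vertex, joined only to $z$ by an edge of length $1$.

**Ties.** Ties go to the item of smallest index. We number $x_1,\dots,x_{g-1}$ first, then the other items one location at a time, and $z$ last.

For $0\le h\le J$, instance $I_h$ is obtained by deleting the edges from $H_h$ to its children. In $I_h$, the hub $H_h$ has no successors. Instance $I_J$ is the uncut instance.

**Lemma 7.** In $I_h$, let $v$ be $H_h$ or a site in a block $j<h$. Its successors are at distance $r(v)$, and $z$ is at distance $\sigma r(v)$. Every other vertex, apart from $v$ and its ancestors, is at distance greater than $\sigma r(v)$.

*Proof.* Take a simple path from $v$ that ends neither at $v$ nor at an ancestor. Suppose it is not a single edge to a successor or to $z$. It suffices to show that it is longer than $\sigma r(v)$. There are four cases for its first edge.

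1. It leads to $z$. This edge has length $\sigma r(v)$, and the path continues.
2. It leads to a successor. Every edge at a successor has length at least $r(v)/2$, so the path has length at least $3r(v)/2$.
3. The site $v$ is a hub, and the edge leads to the previous block or to $a_g$. This edge has length $2r(v)$.
4. It leads to the parent $u$ of $v$. The path climbs to some ancestor $w$ and leaves by an edge that does not lead to a parent of $w$. That edge has length at least $r(w)$. Radii at most double along tree edges. By induction, $r(w)$ plus the length of the tree path from $w$ to $v$ is at least $2r(u)$. Finally, $2r(u)=(2/\gamma)r(v)>\sigma r(v)$. ∎

### 4.2 The cascade

The *home item* of $a_i$ is $x_{i-1}$ for $i\ge2$, and $a_1$ has none. The home items of any other agent are the items at her location. An agent with an available home item always takes one. For lock agents this follows from the tie rule.

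Initially $a_1$ is short of one home item, and $z$ is spare. We say that $a_1$ holds the *token*. Inductively, as long as $z$ is available, exactly one location has one more waiting agent than available home items, and all other agent locations are balanced. That location holds the token. Its last agent finds no home item and acts as follows.

- Agent $a_i$, for $i<g$, takes $x_i$ if $a_{i+1}$ is waiting. The token moves to $a_{i+1}$.
- Agent $a_g$ takes an item of $H_0$ if an agent there is waiting. The token moves to $H_0$.
- The last agent of a site $v$ takes an item of the first successor, in index order, that has a waiting agent. The token moves there. This follows from Lemma 7, because the token has already left all ancestors of $v$, so they have no items.
- If the stated move is impossible, the agent takes $z$. The token disappears, and all remaining agents take home items.

Every lock agent pays $2$. When the token leaves a site $v$ or disappears there, the cost is $r(v)$ or $\sigma r(v)$, respectively. All other costs are zero. Hence, in $I_h$ and with $C=2\sigma(d+1)\Gamma$,
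$$\Gamma^h\,\mathbf 1[\text{token reaches }H_h]\;\le\; X\;\le\;2g+C\sum_{j=0}^h\Gamma^j\,\mathbf 1[\text{token reaches }H_j].\tag{1}$$

Generate a uniform ordering by giving the agents independent exponential labels of rate $1$ and letting them act in *decreasing* order of label. Let $\xi_v$ be the smallest label at site $v$. These site labels are independent, and $\xi_v$ is exponential with rate equal to the number of agents at $v$.

The token enters $H_0$ exactly when the labels of $a_1,\dots,a_g$ are decreasing and all exceed $\xi_{H_0}$. It then follows the walk that moves from $v$ to the first successor $u$ with $\xi_u<\xi_v$, and stops if there is none.

Let $E_j$ be the event that this walk, started at $H_j$ in the uncut graph, reaches $H_{j+1}$. Put
$$p_j=\Pr[E_0\cap\dots\cap E_{j-1}],\qquad p_0=1.$$
Multiplying all rates by a common factor does not change the law of the walk. So $p_j$ does not depend on $J\ge j$, and any $j$ consecutive events $E_i$ have joint probability $p_j$.

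**Lemma 8.** The limit $q=\lim_j p_j^{1/j}$ exists. For an absolute constant $c>0$,
$$q\ge c\,e^{-d/\lambda}\,\frac{(d/\lambda)^d}{d!}.$$

*Proof.* The events $E_0,\dots,E_{j-1}$ involve different sites from $E_{j+1},\dots,E_{j+k}$. Hence $p_{j+k+1}\le p_jp_k$. The sequence $(p_{j-1})_{j\ge1}$ is therefore submultiplicative, and the limit exists by Fekete's lemma.

The events $1\le dJ^2R^j\,\xi_{H_j}\le2$ are independent, and each has probability $e^{-1}-e^{-2}$. Condition on hub labels that satisfy them. The events $E_j$ are then independent. It suffices to bound each of their conditional probabilities below by an absolute constant times $e^{-d/\lambda}(d/\lambda)^d/d!$.

Fix $j$ and multiply all labels by $dJ^2R^j$. Now $H_j$ has a label $s_0\in[1,2]$, and $H_{j+1}$ has a label at most $2/R$. The other sites of block $j$ have independent exponential labels of rate $1/d$.

Suppose the walk is at an internal vertex with label $s\in[2/R,2]$. Its children's labels have not yet been examined. The sub-probability density of moving to a child with label $y\in(0,s)$ is
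$$\sum_{i=0}^{b-1}e^{-is/d}\,\frac{e^{-y/d}}d
=\frac{e^{-y/d}(1-e^{-bs/d})}{d(1-e^{-s/d})}
\ge\frac{e^{-2/d}(1-e^{-2d})}{s}.$$
Here $1/s$ is the density of $sU$ for $U$ uniform on $(0,1)$.

The event $E_j$ occurs if the walk makes $d$ steps and ends with a label above $2/R$. With independent uniform $U_1,\dots,U_d$, its probability is therefore at least
$$e^{-2}(1-e^{-2d})^d\,\Pr[s_0U_1\cdots U_d>2/R]\;\ge\;\frac{e^{-2}}2\Pr[U_1\cdots U_d>e^{-d/\lambda}].$$
The variables $-\ln U_i$ are exponential of rate $1$. So the last probability equals $\Pr[\mathrm{Poisson}(d/\lambda)\ge d]$, which is at least $e^{-d/\lambda}(d/\lambda)^d/d!$. ∎

We have $\ln R=d/\lambda+O(1)$ and $\ln\Gamma=d\ln2+O(1)$. By Lemma 8 and Stirling's formula, for fixed $\lambda$,
$$\lim_{d\to\infty}\frac{\ln\Gamma}{\ln R}=\lambda\ln2,
\qquad
\liminf_{d\to\infty}\frac{\ln q}{\ln R}\ge\lambda-\lambda\ln\lambda-1.\tag{2}$$

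### 4.3 Separating the means

From now on $\lambda$ and $d$ are fixed and $J\to\infty$. We will always have $g=o(J)$. Before padding, the instances have at most $C'J^2R^J$ agents, for a constant $C'$. Given $n$, take the largest $J$ for which this is at most $n$. Then
$$n=R^Je^{o(J)}.\tag{3}$$

Let $\rho_j$ be the probability that the token reaches $H_j$. It is the same in every $I_h$ with $h\ge j$. The lock labels are independent of the site labels, so
$$\rho_j\le\frac{p_j}{g!},
\qquad
\rho_J\ge\frac{e^{-g}}{g!}\big(p_J-e^{-dJ^2}\big)=\frac{q^Je^{o(J)}}{g!}.\tag{4}$$
For the lower bound, we require that the lock labels are decreasing and exceed $1$, that $\xi_{H_0}\le1$, and that $E_0,\dots,E_{J-1}$ all occur.

**Proof of Theorem 3(c).** Take $\lambda=2^p$ and $g=2$. In $I_J$ we have $\mathrm{OPT}\le4$. By (1) and (4),
$$\mathbb EX^p\ge(q\Gamma^p)^Je^{o(J)}.$$
By (2), the limit inferior of $\ln(q\Gamma^p)/\ln R$ as $d\to\infty$ is at least
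$$\lambda-\lambda\ln\lambda-1+p\lambda\ln2=2^p-1.$$
Choose $d$ so that this ratio exceeds $\beta$, and apply (3). ∎

For parts (a) and (b), take $\lambda\in[2,\lambda_*)$ and put $\theta=q\Gamma$. By (2),
$$\liminf_{d\to\infty}\frac{\ln\theta}{\ln R}\ge\lambda\ln\frac{2e}\lambda-1.\tag{5}$$
The right side decreases from $1$ at $\lambda=2$ to $0$ at $\lambda=\lambda_*$. So we may take $d$ large enough that $\theta>1$.

Fix $\eta\in(0,1)$ and set $h=\lfloor(1-\eta)J\rfloor$. Let $g\ge2$ be the least integer with $g!\ge\theta^h$. Then $g=o(J)$ and $g!=\theta^he^{o(J)}$. Since $p_j\Gamma^j=\theta^{j+o(j)}$, inequalities (1) and (4) give
$$\mu(I_J)\ge\theta^{\eta J}e^{o(J)},
\qquad
\max\{\mu(I_0),\mu(I_h)\}\le2g+\frac C{g!}\sum_{j=0}^hp_j\Gamma^j=e^{o(J)}.$$

For large $n$, then, $\mu(I_J)$ exceeds both $K^2\mu(I_0)$ and $K^2\mu(I_h)$. No output is correct for both $I_J$ and $I_0$, or for both $I_J$ and $I_h$. Two events of probability at least $2/3$ intersect with probability at least $1/3$. This gives:

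> **(∗)** Under any coupling of an accurate estimator's executions on $I_J$ and $I_0$, or on $I_J$ and $I_h$, the outputs differ with probability at least $1/3$.

**Proof of Theorem 3(b).** Use the same $k$ uniform orderings and the same internal randomness on $I_J$ and $I_h$. Consider a run in which the token does not reach $H_h$. Section 4.2 and Lemma 7 determine every waiting agent's favourite available item and its cost at every step, and these are the same in both instances. So the outputs differ with probability at most $k\rho_h$.

By (∗), (3) and (4),
$$k\ge\frac{g!}{3p_h}=\Gamma^he^{o(J)}=n^{(1-\eta)\frac{\ln\Gamma}{\ln R}+o(1)}.$$
By (2), this exponent exceeds any given $\beta<\lambda_*\ln2$ when $\lambda$ is close enough to $\lambda_*$, $\eta$ is small enough and $d$ is large enough. ∎

**Proof of Theorem 3(a).** We hide the order that opens the lock. (Hidden orderings are also used for query lower bounds in [7].) Take $\lambda=2$. In both $I_J$ and $I_0$, rename the lock agents by the same uniformly random permutation.

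As long as the token has not entered $H_0$, every waiting lock agent has current cost $2$ and every other waiting agent has current cost $0$. Call these the *default answers*. They do not depend on the renaming.

Fix the random choices of an estimator that makes at most $k$ runs, and simulate it with default answers throughout. It tries at most $k$ relative orders of the lock agents' names. With probability at least $1-k/g!$ over the renaming, none of them is $a_1,\dots,a_g$. In that case, by induction on the steps, the token never enters $H_0$ and both real executions coincide with the simulation.

By (∗) and (3),
$$k\ge\frac{g!}3=n^{(1-\eta)\frac{\ln\theta}{\ln R}+o(1)}.$$
By (5) with $\lambda=2$, this exponent exceeds any given $\beta<1$ when $\eta$ is small enough and $d$ is large enough. ∎

## 5. Social welfare: proof of Theorem 4

In a uniform run, let $u_i(t)$ be the value of agent $i$ for her favourite available item after $t$ steps. Define
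$$A=\sum_{t=0}^{n-1}\frac1{n-t}\sum_{i\text{ waiting after }t\text{ steps}}u_i(t).$$
Term $t$ is the conditional expectation of the value obtained in step $t+1$. Hence $\mathbb EA$ is the expected social welfare. We prove
$$\mathbb EA^2\le4(\mathbb EA)^2.\tag{6}$$
Theorem 4 then follows by median of means with $C=3$.

We need a standard monotonicity property: *the items taken by a subsequence of agents, run alone, form a subset of those taken by the whole sequence.* This follows by induction along the sequence. Suppose an agent takes $x$ in the shorter run. When she acts in the longer run, either $x$ is already taken or it is still her favourite available item.

**Lemma 9.** Fix an agent $i$ and a nonempty set $T$ of items. Run the other $n-1$ agents alone in a uniform order $\pi'$. Let $\tau$ be the number of steps until all of $T$ is taken, with $\tau=n$ if this never happens. Then $\mathbb E\tau^2\le2(\mathbb E\tau)^2$.

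*Proof.* Generate $\pi'$ from independent uniform arrival times in $[0,1]$. Let $\zeta$ be the $\tau$-th smallest time, with $\zeta=1$ if $\tau=n$. The sorted times are independent of $\pi'$, so $\mathbb E[\zeta\mid\pi']=\tau/n$.

We claim that, for $s,t\ge0$,
$$\Pr[\zeta>s+t]\le\Pr[\zeta>s]\,\Pr[\zeta>t].\tag{7}$$
We may assume $s+t<1$. For a set $S$ of agents, let $F(S)$ be the probability that $S$, run alone in a uniform order, leaves some item of $T$ available. By monotonicity, $F$ is nonincreasing under inclusion.

Let $S$ and $S'$ be the sets of agents arriving in $[0,s]$ and $(s,s+t]$. If $\zeta>s+t$, monotonicity shows that neither set, run alone, exhausts $T$. Given the two sets, their internal orders are independent and uniform. Thus
$$\Pr[\zeta>s+t]\le\mathbb E[F(S)G(S)],\qquad\text{where }G(S)=\mathbb E[F(S')\mid S].$$

Given $S$, each of the other agents lies in $S'$ independently with probability $t/(1-s)$. So $G$ is nondecreasing in $S$. Harris's inequality [8] says that a nonincreasing and a nondecreasing function of independent bits have nonpositive covariance. Therefore
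$$\mathbb E[F(S)G(S)]\le\mathbb EF(S)\,\mathbb EF(S')=\Pr[\zeta>s]\,\Pr[\zeta>t],$$
which proves (7).

Integrating (7) over $s,t\ge0$ gives $\frac12\mathbb E\zeta^2\le(\mathbb E\zeta)^2$. By Jensen's inequality,
$$\mathbb E(\tau/n)^2\le\mathbb E\zeta^2\le2(\mathbb E\tau/n)^2.\qquad∎$$

**Proof of (6).** Let $v^1\ge\dots\ge v^n$ be the values of agent $i$ in preference order, and put $v^{n+1}=0$. Let $T_k$ be the set of her top $k$ items. Then
$$u_i(t)=\sum_{k=1}^n(v^k-v^{k+1})\,\mathbf 1[T_k\text{ has an available item after }t\text{ steps}].$$
So $A$ is a nonnegative linear combination of variables of the form
$$A_{i,T}=\sum_{t=0}^{n-1}\frac{\mathbf 1[\text{after }t\text{ steps, }i\text{ is waiting and }T\text{ has an available item}]}{n-t}.$$
By Minkowski's inequality, it suffices to show $\|A_{i,T}\|_2\le2\,\mathbb EA_{i,T}$.

Let $\pi'$ be the relative order of the agents other than $i$, and define $\tau$ as in Lemma 9. Let $P$ be the number of agents before $i$. It is uniform on $\{0,\dots,n-1\}$ and independent of $\pi'$. Until $i$ acts, the run agrees with the run of $\pi'$ alone. Hence
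$$A_{i,T}=\sum_{0\le t<\tau}\frac{\mathbf 1[P\ge t]}{n-t}.$$
Since $\Pr[P\ge t]=(n-t)/n$, we get $\mathbb E[A_{i,T}\mid\pi']=\tau/n$ and
$$\mathbb E[A_{i,T}^2\mid\pi']=\frac1n\sum_{0\le s,t<\tau}\frac1{n-\min(s,t)}\le\frac2n\sum_{0\le s<\tau}\frac{\tau-s}{n-s}\le\frac{2\tau^2}{n^2}.$$
Lemma 9 now gives $\mathbb EA_{i,T}^2\le4(\mathbb EA_{i,T})^2$. This proves (6) and Theorem 4. ∎

Restricting $A$ to the terms of one agent gives the same guarantee for that agent's expected value.

## 6. Scope of the lower bounds

Theorem 3 determines the exponents of $n$ but leaves factors $n^{o(1)}$ open. Parts (a) and (b) bound the number of runs in the two stated observation models. They do not bound the running time of algorithms that read the whole metric. Part (a) also relies on ties and on item names being hidden. Whether $\mu$ can be estimated in time nearly linear in the input size $n^2$ remains open.
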